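\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Positive solutions for form bounded potentials]
{A short proof of the existence of positive solutions to Schr\"odinger equations with form bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Jaye, Maz'ya and Verbitsky that links the form boundedness of a distribution $\sigma$ to positive $H^1_{\loc}$ solutions of $-\dv(\A\nabla u)=\sigma u$ and to solutions of the associated Riccati equation. The open set and the dimension are arbitrary, and $\A$ need not be symmetric. The central a priori estimate is obtained by inserting one test function into each of two Caccioppoli inequalities. No use is made of BMO, of the theory of weights, or of elliptic regularity theory.
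\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The purpose of this note is to simplify the proof of the main theorem of Jaye, Maz'ya and Verbitsky \cite{JMV1}. That theorem concerns the equation
\begin{equation}\label{schro}
-\dv(\A\nabla u)=\sigma u
\end{equation}
in an open set $\Omega\subseteq\R^n$, $n\ge1$, together with its Riccati counterpart
\begin{equation}\label{ric}
-\dv(\A\nabla v)=\A\nabla v\cdot\nabla v+\sigma .
\end{equation}
Here $\sigma\in\mathcal D'(\Omega)$ is real. The matrix function $\A$ is real, measurable and possibly non-symmetric, and there are constants $0<m\le M$ with
\begin{equation}\label{ell}
\A(x)\xi\cdot\xi\ge m|\xi|^2,\qquad |\A(x)\xi|\le M|\xi|
\end{equation}
for almost all $x\in\Omega$ and all $\xi\in\R^n$. The potential is controlled only through the form bounds
\begin{equation}\label{form}
-\Lambda\int_\Omega\A\nabla h\cdot\nabla h\,dx\le\langle\sigma,h^2\rangle\le\lambda\int_\Omega\A\nabla h\cdot\nabla h\,dx,
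\quad h\in C_0^\infty(\Omega).
\end{equation}
We call $u\in H^1_{\loc}(\Omega)$ \emph{positive} if its quasicontinuous representative is strictly positive quasi-everywhere (q.e.). The remaining terminology is recalled in Section~\ref{notation}.

\begin{thm}[{\cite[Theorem 1.1]{JMV1}}]\label{main}
Let $\Omega$, $\A$ and $\sigma$ be as above.

{\rm(i)} If \eqref{form} holds with $\lambda<1$ and $\Lambda>0$, then $\sigma\in H^{-1}_{\loc}(\Omega)$, and \eqref{schro} has a positive solution $u\in H^1_{\loc}(\Omega)$ such that
\begin{equation}\label{logu}
\int_\Omega\frac{|\nabla u|^2}{u^2}\,\varphi^2\,dx\le C_0\int_\Omega|\nabla\varphi|^2\,dx,\quad\varphi\in C_0^\infty(\Omega).
\end{equation}
One may take $C_0=(4M\max(1,\Lambda)/m)^2$.

{\rm(ii)} Let $\sigma\in H^{-1}_{\loc}(\Omega)$, and let $u\in H^1_{\loc}(\Omega)$ be a solution of \eqref{schro}, nonzero almost everywhere, that satisfies \eqref{logu} for some $C_0$. Then $v=\log|u|$ belongs to $H^1_{\loc}(\Omega)$, solves \eqref{ric}, and satisfies
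\begin{equation}\label{logv}
\int_\Omega|\nabla v|^2\varphi^2\,dx\le C_0\int_\Omega|\nabla\varphi|^2\,dx,\quad\varphi\in C_0^\infty(\Omega).
\end{equation}

{\rm(iii)} If some $v\in H^1_{\loc}(\Omega)$ satisfies \eqref{ric} and \eqref{logv}, then \eqref{form} holds with $\Lambda=(M/m)(C_0+2\sqrt{C_0})$ and $\lambda=(M/m)^2$. If $\A$ is symmetric, it holds with $\lambda=1$.
\end{thm}

\subsection{}
The substance of the theorem lies in statement (i). Results of this kind, which go under the names of Agmon, Allegretto and Piepenbrink, are normally proved by solving the equation on an exhaustion of $\Omega$ and obtaining compactness from Harnack's inequality; see \cite{LSV,PP} for general versions. Under \eqref{form} alone, positive solutions can be unbounded and can have zeros, as the potentials $c|x|^{-2}$ show. A substitute for Harnack's inequality is therefore needed.

In \cite{JMV1} the substitute is a doubling property. The authors mollify $\A$ and $\sigma$, and prove for the resulting solutions that $\log u\in\mathrm{BMO}$ and that $u^2$ obeys a weak reverse H\"older inequality. By the John--Nirenberg theorem, a small power of $u$ is an $A_2$ weight. The self-improvement of reverse H\"older inequalities then shows that $u^2$ is doubling, and a chain of balls carries the normalization of $u$ through the domain. The quasilinear extension \cite{JMV2} relies on the same doubling argument. We know of no other proof.

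\subsection{}
Our starting point is that \eqref{logu} says more than $\log u\in\mathrm{BMO}$, and is easier to use as it stands. Let $U\subset\subset\Omega$ be a smooth domain containing a ball $B$. By Sobolev extension, \eqref{logu} can be tested on $U$ with functions that do not vanish on $\partial U$. We test it with $u^t$. For small $t$ the gradient term is absorbed, which leaves
$$\|\nabla u^t\|_{L^2(U)}\le\|u^t\|_{L^2(B)}.$$
This controls $u^t$ on the whole of $U$ at once. The ordinary Caccioppoli inequality, tested with a high power of a cutoff function, then controls $u$ in $H^1_{\loc}(U)$. These two steps make up Proposition~\ref{key}, which replaces the entire doubling argument. We also work directly with $\A$ and $\sigma$, so that Harnack's inequality is not needed even for the approximate solutions. All dimensions are treated together.

The other ingredients have precedents. The exhaustion scheme, the two Caccioppoli inequalities and the computations for (ii) and (iii) are adapted from \cite{JMV1}, and the logarithmic estimate goes back to Moser \cite{Mos}. Testing a Poincar\'e-type inequality with an exponential, here $u^t=e^{t\log u}$, is a familiar device in concentration of measure \cite{AS}. For equations without a potential, other ways around the John--Nirenberg theorem, based on iteration, can be found in \cite{BG} and \cite[Chapter 4]{HL}. The second step of Proposition~\ref{key} is a version of the usual interpolation that lowers the exponent in a reverse H\"older inequality; compare \cite[Remark 6.12]{Giu}. Lemma~\ref{prod} is a commutator estimate of Friedrichs type \cite{Fr}, and a similar argument is used for weighted Sobolev spaces in \cite{CF}. We do not discuss the variant \cite[Theorem 1.2]{JMV1}, in which the lower form bound is replaced by a Morrey condition.

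\section{Preliminaries}

\subsection{Notation and function spaces}\label{notation}
We write $H^1=W^{1,2}$, and $\|\cdot\|_p$ for the $L^p$ norm. The space $H^1_c(D)$ consists of the $H^1$ functions with compact support in the open set $D$. Such functions, and those in $H^1_0(D)$, are extended by zero. We say that $\sigma\in H^{-1}_{\loc}(\Omega)$ if for each $\varphi\in C_0^\infty(\Omega)$ there is a constant $C_\varphi$ with
$$|\langle\sigma,\varphi h\rangle|\le C_\varphi\|\nabla h\|_2,\quad h\in C_0^\infty(\Omega).$$
Then $\sigma$ extends to a bounded functional on $H^1_0(U)$ for every $U\subset\subset\Omega$. In \cite{JMV1} the spaces $H^{\pm1}_{\loc}$ are denoted by $L^{\pm1,2}_{\loc}$. A \emph{solution} of \eqref{schro} in $D\subseteq\Omega$ is a function $u\in H^1_{\loc}(D)$ such that
\begin{equation}\label{weak}
\int\A\nabla u\cdot\nabla\varphi\,dx=\langle\sigma,u\varphi\rangle,\quad\varphi\in C_0^\infty(D).
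\end{equation}
Since $\nabla u=0$ almost everywhere on $\{u=0\}$, we set $\nabla u/u=0$ there.

Besides the chain rule and the theorems of Lax--Milgram and Rellich, we use the following textbook facts \cite[Chapter 5]{Ev}. Let $U$ be a smooth bounded connected open set, let $B\subset U$ be a ball, and let $U\subset\subset D$.
\begin{itemize}
\item \emph{Extension.} Every $w\in H^1(U)$ has an extension $Ew\in H^1_c(D)$ with $\|Ew\|_{H^1}\le C\|w\|_{H^1(U)}$.
\item \emph{Poincar\'e's inequality.} $\|w\|_{H^1(U)}\le C(\|\nabla w\|_{L^2(U)}+\|w\|_{L^2(B)})$ for $w\in H^1(U)$.
\item \emph{Sobolev's inequality.} $\|f\|_{2+2/n}\le C\|\nabla f\|_2$ for $f\in H^1_0(U)$.
\end{itemize}
Here $C$ depends only on the sets involved. We also recall that a sequence converging in $H^1_{\loc}$ has a subsequence whose quasicontinuous representatives converge q.e.\ \cite[Chapter 4]{HKM}.

\subsection{Distributional potentials}
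The first lemma justifies our use of nonsmooth test functions. Let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$ be a standard mollifier, and write $g_\delta=\rho_\delta*g$.

\begin{lem}\label{prod}
Let $f\in H^1_{\loc}(D)$ and $g\in H^1_c(D)\cap L^\infty$, and suppose that $fg\in H^1$. Then $fg_\delta\to fg$ weakly in $H^1$ as $\delta\to0$.
\end{lem}

\begin{proof}
After multiplying $f$ by a cutoff, we may assume that $f\in H^1(\R^n)$. We have $\nabla(fg_\delta)=g_\delta\nabla f+\nabla\bigl((fg)_\delta\bigr)+R_\delta$, where
$$R_\delta(x)=\int\bigl(f(x)-f(x-y)\bigr)\,g(x-y)\,\nabla\rho_\delta(y)\,dy .$$
Since $\|f-f(\cdot-y)\|_2\le|y|\,\|\nabla f\|_2$, Minkowski's inequality gives $\|R_\delta\|_2\le C\|g\|_\infty\|\nabla f\|_2$. Thus $fg_\delta$ is bounded in $H^1$. It tends to $fg$ in $L^2$ by dominated convergence, and the lemma follows.
\end{proof}

Suppose that \eqref{form} holds with $0\le\lambda<1$, and put $K=M\max(1,\Lambda)$. The symmetric form $s(f,g)=\langle\sigma,fg\rangle$ on $C_0^\infty(\Omega)$ satisfies $|s(f,f)|\le K\|\nabla f\|_2^2$. By polarization,
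\begin{equation}\label{polar}
|s(f,g)|\le K\|\nabla f\|_2\|\nabla g\|_2 .
\end{equation}
In particular $\sigma\in H^{-1}_{\loc}(\Omega)$. By continuity, $s$ extends to $H^1_c(\Omega)$, where it still satisfies \eqref{polar} and $s(f,f)\le\lambda\int\A\nabla f\cdot\nabla f\,dx$. Moreover,
\begin{equation}\label{local}
s(f,g)=\langle\sigma,fg\rangle\quad\text{if $f,g,fg\in H^1_c(\Omega)$ and $g$ is bounded}.
\end{equation}
This follows by continuity when $g$ is smooth, and then from Lemma~\ref{prod} in general.

\subsection{The logarithm}
For $u\in H^1_{\loc}(D)$ and $\varepsilon>0$, put
$$v_\varepsilon=\log(|u|+\varepsilon),\qquad\theta_\varepsilon=\frac{u}{|u|+\varepsilon},\qquad\text{so that}\quad\nabla\theta_\varepsilon=\frac{\varepsilon\nabla u}{(|u|+\varepsilon)^2}.$$
Suppose that $\sigma\in H^{-1}_{\loc}(\Omega)$, that $u\ge0$ is a solution in $D$, and that $h\in C_0^\infty(D)$. The function $g=h/(u+\varepsilon)$ is bounded, and both $g$ and $ug=\theta_\varepsilon h$ lie in $H^1_c(D)$. Taking $\varphi=g_\delta$ in \eqref{weak} and applying Lemma~\ref{prod}, we obtain
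\begin{equation}\label{star}
\int\A\nabla v_\varepsilon\cdot\nabla h\,dx=\int h\,\A\nabla v_\varepsilon\cdot\nabla v_\varepsilon\,dx+\langle\sigma,\theta_\varepsilon h\rangle .
\end{equation}
The next lemma allows us to let $\varepsilon\to0$, and also serves as a strong maximum principle.

\begin{lem}\label{pos}
Let $D$ be connected. Suppose that $u\in H^1_{\loc}(D)$ is not identically zero and that $\nabla u/u\in L^2_{\loc}(D)$. Then $u$ or $-u$ is positive. In the first case, $\theta_\varepsilon\to1$ and $v_\varepsilon\to\log u$ in $H^1_{\loc}(D)$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Since $|\theta_\varepsilon|\le1$ and $|\nabla\theta_\varepsilon|\le|\nabla u/u|$, dominated convergence gives $\theta_\varepsilon\to\operatorname{sgn}u$ and $\nabla\theta_\varepsilon\to0$ in $L^2_{\loc}$. Hence $\operatorname{sgn}u$ is almost everywhere equal to a nonzero constant, say $1$. Then $\theta_\varepsilon\to1$ in $H^1_{\loc}$, and so q.e.\ along a sequence. As $\theta_\varepsilon\le0$ wherever $u\le0$, it follows that $u>0$ q.e.

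Next, $\nabla v_\varepsilon=\theta_\varepsilon\nabla u/u\to\nabla u/u$ in $L^2_{\loc}$. By Poincar\'e's inequality, $v_\varepsilon$ minus its mean converges in $H^1$ on each ball compactly contained in $D$. The means converge too, because $v_\varepsilon$ has the finite limit $\log u$ almost everywhere.
\end{proof}

\section{The proof of Theorem \ref{main}}

A compact subset of $\Omega$ meets only finitely many components, so we may work in each component separately. From now on $\Omega$ is connected. In Sections \ref{approx}--\ref{limit} we assume the hypotheses of statement (i), with $\lambda\ge0$, which is no restriction.

\subsection{Solutions in subdomains}\label{approx}

\begin{lem}\label{exist}
In every nonempty open set $D\subset\subset\Omega$, equation \eqref{schro} has a solution $u\ge0$ that is not identically zero.
\end{lem}

\begin{proof}
Let $Q(f,g)=\int\A\nabla f\cdot\nabla g\,dx-s(f,g)$ on $H^1_c(\Omega)$. This form is bounded in the Dirichlet norm, and $Q(f,f)\ge(1-\lambda)m\|\nabla f\|_2^2$. Fix a nonnegative $\chi\in C_0^\infty(\Omega)$ equal to $1$ on $D$. The Lax--Milgram theorem provides $w\in H^1_0(D)$ such that $u=\chi+w$ satisfies $Q(u,g)=0$ for all $g\in H^1_0(D)$. So $u$ is a solution in $D$. It is not identically zero there, since $-1\notin H^1_0(D)$.

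Write $u=u^+-u^-$, and note that $u^-=(1+w)^-\in H^1_0(D)$. By \eqref{local}, $s(u^+,\min(u^-,k))=0$ for every $k>0$. Letting $k\to\infty$ gives $s(u^+,u^-)=0$, and hence $Q(u^+,u^-)=0$. Therefore $Q(u^-,u^-)=-Q(u,u^-)=0$, which forces $u^-=0$.
\end{proof}

\subsection{Two Caccioppoli inequalities}

\begin{lem}\label{cacc}
Let $u\ge0$ be a solution in an open set $D\subseteq\Omega$. Then, for all $\varphi\in C_0^\infty(D)$,
\begin{align}
\|\varphi\,\nabla u/u\|_2&\le C_1\|\nabla\varphi\|_2,\label{c1}\\
\|\nabla(\varphi u)\|_2&\le C_2\|u\nabla\varphi\|_2,\label{c2}
\end{align}
where $C_1=4K/m$ and $C_2=3M/((1-\lambda)m)$.
\end{lem}

\begin{proof}
Put $X=\|\varphi\nabla v_\varepsilon\|_2$ and $Y=\|\nabla\varphi\|_2$. Since $0\le\theta_\varepsilon\le1$ and $|\nabla\theta_\varepsilon|\le|\nabla v_\varepsilon|$, we see from \eqref{local} and \eqref{polar} that
$$|\langle\sigma,\theta_\varepsilon\varphi^2\rangle|=|s(\theta_\varepsilon\varphi,\varphi)|\le K(X+Y)Y.$$
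Thus \eqref{star} with $h=\varphi^2$ gives $mX^2\le2MXY+K(X+Y)Y$. Either $X\le Y$, or the right side is at most $4KXY$. In both cases $X\le C_1Y$, and \eqref{c1} follows by monotone convergence as $\varepsilon\to0$.

Now let $f=\varphi u$. For $h\in C_0^\infty(D)$, \eqref{weak} gives $\int\A\nabla u\cdot\nabla(\varphi h)\,dx=s(f,h)$. Letting $h\to f$ in $H^1$, we get
$$\int\A(\nabla f-u\nabla\varphi)\cdot(\nabla f+u\nabla\varphi)\,dx=s(f,f)\le\lambda\int\A\nabla f\cdot\nabla f\,dx .$$
This time put $X=\|\nabla f\|_2$ and $Y=\|u\nabla\varphi\|_2$. Expanding the left side gives $(1-\lambda)mX^2\le2MXY+MY^2$, and $X\le C_2Y$ follows as before.
\end{proof}

\subsection{The local gradient estimate}
The following proposition is the heart of the proof. It makes no reference to the equation.

\begin{prop}\label{key}
Let $V\subset\subset U\subset\subset D$ be open sets, with $U$ smooth and connected, and let $B\subset U$ be a ball. Suppose that a nonnegative $u\in H^1_{\loc}(D)$ satisfies \eqref{c1} and \eqref{c2} for all $\varphi\in C_0^\infty(D)$, and that $\|u\|_{L^2(B)}=1$. Then
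$$\|u\|_{H^1(V)}\le C,$$
where $C$ depends only on $n$, $C_1$, $C_2$ and the sets $B,V,U,D$.
\end{prop}

\begin{proof}
All constants below depend only on the data just listed.

\emph{Step 1} (\emph{A small power of $u$}). By density and Fatou's lemma, \eqref{c1} holds for all $\varphi\in H^1_c(D)$. Taking $\varphi=Ew$ and using Poincar\'e's inequality, we find a constant $C_3$ such that
\begin{equation}\label{trace}
\|w\,\nabla u/u\|_{L^2(U)}\le C_3\bigl(\|\nabla w\|_{L^2(U)}+\|w\|_{L^2(B)}\bigr),\quad w\in H^1(U).
\end{equation}
Fix an integer $N$ so large that $t=(n+1)/N$ satisfies $t\le1$ and $tC_3\le1/2$. The function $w=(u+\varepsilon)^t$ belongs to $H^1(U)$, and $|\nabla w|\le tw|\nabla u/u|$. Hence \eqref{trace} gives
$$\|\nabla w\|_{L^2(U)}\le\tfrac12\|\nabla w\|_{L^2(U)}+\tfrac12\|w\|_{L^2(B)},$$
that is, $\|\nabla w\|_{L^2(U)}\le\|w\|_{L^2(B)}$. Apply Poincar\'e's inequality once more and let $\varepsilon\to0$. Since $u^{2t}\le1+u^2$, we obtain
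\begin{equation}\label{small}
\int_Uu^{2t}\,dx\le C\int_Bu^{2t}\,dx\le C.
\end{equation}

\emph{Step 2} (\emph{From $u^t$ to $u$}). Choose $\eta\in C_0^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ on $V$, and put $f=\eta^Nu\in H^1_0(U)$. Note that $\eta^{N-1}u=f^{1-1/N}u^{1/N}$. We apply \eqref{c2} with $\varphi=\eta^N$, and then H\"older's inequality with $\frac12=\frac1q+\frac1{2n+2}$, where $q=2+2/n$:
$$\|\nabla f\|_2\le C\|\eta^{N-1}u\|_2\le C\|f^{1-1/N}\|_{L^q(U)}\,\|u^{1/N}\|_{L^{2n+2}(U)}.$$
The last factor is bounded by \eqref{small}, because $(2n+2)/N=2t$. Since $U$ is bounded, the inequalities of H\"older and Sobolev give
$$\|f^{1-1/N}\|_{L^q(U)}\le C\|f\|_q^{1-1/N}\le C\|\nabla f\|_2^{1-1/N}.$$
Thus $\|\nabla f\|_2\le C\|\nabla f\|_2^{1-1/N}$. As $\|\nabla f\|_2$ is finite, it is at most $C^N$. This proves the proposition, since $f\in H^1_0(U)$ and $f=u$ on $V$.
\end{proof}

\subsection{Proof of statement (i)}\label{limit}
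We saw after \eqref{polar} that $\sigma\in H^{-1}_{\loc}(\Omega)$. Exhaust $\Omega$ by smooth bounded connected open sets $\Omega_1\subset\subset\Omega_2\subset\subset\cdots$, and fix a ball $B\subset\Omega_1$. Let $u_k$ be the solution in $\Omega_k$ given by Lemma~\ref{exist}. It is positive by \eqref{c1} and Lemma~\ref{pos}, so we may normalize it by $\|u_k\|_{L^2(B)}=1$.

By Lemma~\ref{cacc}, Proposition~\ref{key} applies with $(V,U,D)=(\Omega_j,\Omega_{j+1},\Omega_{j+2})$. It shows that $(u_k)_{k\ge j+2}$ is bounded in $H^1(\Omega_j)$ for each $j$. By Rellich's theorem, a diagonal subsequence converges to some $u\in H^1_{\loc}(\Omega)$, weakly in every $H^1(\Omega_j)$ and strongly in $L^2(B)$. In particular $u\ge0$ and $\|u\|_{L^2(B)}=1$.

For fixed $\varphi\in C_0^\infty(\Omega_j)$, both sides of \eqref{weak} are bounded linear functionals of $u\in H^1(\Omega_j)$. Hence $u$ is a solution in $\Omega$. Lemma~\ref{cacc}, applied to $u$ itself, gives \eqref{logu} with $C_0=C_1^2$. Finally, $u$ is positive by Lemma~\ref{pos}. \qed

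\subsection{Proof of statement (ii)}
By \eqref{logu}, $\nabla u/u\in L^2_{\loc}(\Omega)$. According to Lemma~\ref{pos}, after a change of sign we may assume that $u$ is positive. The same lemma shows that $\theta_\varepsilon\to1$ and $v_\varepsilon\to v=\log u$ in $H^1_{\loc}(\Omega)$. Letting $\varepsilon\to0$ in \eqref{star}, we obtain
\begin{equation}\label{ricweak}
\int\A\nabla v\cdot\nabla h\,dx=\int h\,\A\nabla v\cdot\nabla v\,dx+\langle\sigma,h\rangle,\quad h\in C_0^\infty(\Omega),
\end{equation}
which is \eqref{ric}. Since $\nabla v=\nabla u/u$, inequality \eqref{logv} is the same as \eqref{logu}. \qed

\subsection{Proof of statement (iii)}
Taking $h=\varphi^2$ in \eqref{ricweak} gives
$$\langle\sigma,\varphi^2\rangle=\int\bigl(2\varphi\,\A\nabla v\cdot\nabla\varphi-\varphi^2\A\nabla v\cdot\nabla v\bigr)\,dx .$$
Put $X=\|\varphi\nabla v\|_2$ and $Y=\|\nabla\varphi\|_2$. By \eqref{logv}, $X\le\sqrt{C_0}\,Y$, and so
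$$-M\bigl(2\sqrt{C_0}+C_0\bigr)Y^2\le\langle\sigma,\varphi^2\rangle\le2MXY-mX^2\le\frac{M^2}{m}Y^2 .$$
Since $mY^2\le\int\A\nabla\varphi\cdot\nabla\varphi\,dx$, this proves \eqref{form} with the stated $\Lambda$ and with $\lambda=(M/m)^2$. If $\A$ is symmetric, the integrand above equals
$$\A\nabla\varphi\cdot\nabla\varphi-\A(\nabla\varphi-\varphi\nabla v)\cdot(\nabla\varphi-\varphi\nabla v)\le\A\nabla\varphi\cdot\nabla\varphi,$$
and we may take $\lambda=1$. \qed

\end{document}
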